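# Counting words in twisted hypercubes: a short proof of the diameter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Dikstein, Gross and Zhukovskii proved that the random duplicube has diameter $n/\log_2 n+O(n/\log^2 n)$ with probability $1-o(2^{-n})$. We give a one-page proof that replaces their exploration process by a collision estimate for two fixed walks and Markov's inequality. It gives the same error term and probability for every random twisted hypercube in their model. An appendix gives short proofs of their theorems on expansion, eigenvalues and asymmetry.

## 1. Setting and results

Let $V=\{0,1\}^n$. A *$k$-block* is a set of $2^k$ vertices obtained by fixing coordinates $k+1,\dots,n$. Coordinate $k$ splits it into two *halves*, each a $(k-1)$-block.

For each $k=1,\dots,n$, put a perfect matching between the halves of every $k$-block. These edges form *generation $k$*, and $N_k(x)$ denotes the partner of $x$ in that generation. The union of all generations is the $n$-regular *twisted hypercube* $G_n$.

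We make the standing assumptions of [1, Section 2]:

* each individual matching is uniformly distributed;
* the generations $N_1,\dots,N_n$ are independent.

Matchings of the same generation may depend on one another arbitrarily. If they are copies of a single matching, $G_n$ is the *duplicube*.

**Theorem 1.** *There is an absolute constant $C$ such that every such random graph satisfies, with probability $1-o(2^{-n})$,*
$$\frac{n-1}{\log_2 n}\le \operatorname{diam}G_n\le \frac{n}{\log_2 n}+C\frac{n}{\log^2 n}.$$

### Previous results

My account of work other than [1] is from memory.

* Dudek, Pérez-Giménez, Prałat, Qi, West and Zhu [2] proved that the diameter is $(1+o(1))n/\log_2 n$ with high probability when all matchings are independent.
* Benjamini, Dikstein, Gross and Zhukovskii proved Theorem 1 for the duplicube [1, Theorem 6]. This is their first theorem, and I take it as their main one. For general dependence they obtained $O(n\log\log\log n/\log\log n)$ [1, Theorem 7].
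* Aragão, Collares, Dahia and Marciano [3] proved $(1+o(1))n/\log_2 n$ for general dependence. Theirs is the shortest earlier argument I know. It proves a hitting estimate at every large scale and iterates it to build a path greedily. As far as I know, it does not give the error term $O(n/\log^2 n)$.

### What is new

Theorem 1 contains both diameter theorems of [1] at full strength. To my knowledge, its error term is new for general dependence.

The proof in [1] runs a breadth-first search, tracks exposed prefixes and bad steps under adaptive conditioning, and analyses two growth phases with different tail bounds. Here the walks are listed in advance, and we only ever examine two at a time. There is no exploration, no layer-by-layer growth, no multiscale routing and no concentration inequality.

The last step, joining two large balls by the final matching, is the standard one from [1, 2]. The lower bound is the usual counting bound. Studying random graphs through words in random permutations goes back at least to Broder and Shamir [4].

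## 2. Proof of Theorem 1

A *word* is a finite, possibly empty, sequence $w=k_1\cdots k_\ell$ of generations, called its *letters*. Write $x\cdot w$ for the vertex reached from $x$ by applying $N_{k_1},\dots,N_{k_\ell}$ in that order. The map $x\mapsto x\cdot w$ is a bijection of $V$. A word is *simple* if no letter repeats.

**Lemma 2.** *Let $m\ge1$, and let $w\ne w'$ be simple words whose letters all exceed $m$. Then for every vertex $x$,*
$$\mathbb P(x\cdot w=x\cdot w')\le n2^{1-m}.$$

*Proof.* Put $\varepsilon=2^{1-m}$. Let $p_k$ be the maximum of this probability over all $x$ and all distinct simple words with letters in $\{m+1,\dots,k\}$. For $k=m$ there are no such pairs, and we set $p_m=0$. It suffices to show that $p_k\le p_{k-1}+\varepsilon$.

If neither word contains $k$, the probability is at most $p_{k-1}$. If exactly one does, the endpoints differ in coordinate $k$. So let
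$$w=ukv,\qquad w'=u'kv',$$
where $u,v,u',v'$ use only letters below $k$. Both walks stay in the $k$-block of $x$. Let $\mathcal E$ denote the edges inside the two halves of this block. Given $\mathcal E$, the matching between the halves is uniform.

*Case $u=u'$.* Then $v\ne v'$. Given $\mathcal E$, the vertex $z=x\cdot uk$ is uniform on the half not containing $x$, so it is independent of $\mathcal E$. Averaging over $z$ gives $\mathbb P(z\cdot v=z\cdot v')\le p_{k-1}$.

*Case $u\ne u'$.* We have $\mathbb P(x\cdot u=x\cdot u')\le p_{k-1}$. Condition on any $\mathcal E$ for which $x\cdot u\ne x\cdot u'$, and on $x\cdot uk$. This determines $x\cdot w$, while $x\cdot u'k$ is still uniform among $2^{k-1}-1$ vertices. The bijection given by $v'$ sends at most one of them to $x\cdot w$. So this case adds at most $1/(2^{k-1}-1)\le\varepsilon$. ∎

*Proof of Theorem 1.* Let $n$ be large. If the diameter is $D$, then $2^n\le1+n+\dots+n^D\le2n^D$, which is the lower bound.

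For the upper bound, put $m=\lceil0.9n\rceil$ and $M=\lceil 2n2^{n/2}\rceil$. Let $\ell$ be the least integer with $(n/100)^\ell\ge M$, so that
$$\ell=\frac{n}{2\log_2n}+O\!\left(\frac n{\log^2n}\right).$$
Let $B(x)$ be the ball of radius $\ell$ about $x$ in the graph formed by generations $1,\dots,n-1$.

**Step 1: all balls are large.** Choose six disjoint alphabets in $\{m+1,\dots,n-1\}$, each with at least $n/70$ letters. Each alphabet has at least $(n/70-\ell)^\ell\ge M$ simple words of length $\ell$. Fix a list of $M$ such words for each alphabet.

Fix $x$. Call a word *bad* if another word on its list has the same endpoint from $x$. By Lemma 2, each word is bad with probability at most $Mn2^{1-m}$. By Markov's inequality, more than half of a given list is bad with probability at most
$$2Mn2^{1-m}=2^{-0.4n+o(n)}.$$

The words on a list that are not bad have distinct endpoints in $B(x)$. Hence $|B(x)|<M/2$ forces more than half of each of the six lists to be bad. These six events depend on disjoint sets of generations, so they are independent. A union bound over $x$ gives
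$$\mathbb P\big(|B(x)|<M/2\text{ for some }x\big)\le2^n\,2^{-2.4n+o(n)}=o(2^{-n}).$$

**Step 2: the last matching joins them.** Condition on $N_1,\dots,N_{n-1}$, and suppose every ball has at least $M/2\ge n2^{n/2}$ vertices. Let $x,y$ lie in opposite halves of $V$. The set $N_n(B(x))$ is a uniform subset of size $|B(x)|$ in the half containing $y$. It misses $B(y)$ with probability at most
$$\left(1-\frac{|B(y)|}{2^{n-1}}\right)^{|B(x)|}\le e^{-2n^2}.$$

So, except with probability $4^ne^{-2n^2}=o(2^{-n})$, any two vertices in opposite halves are within distance $2\ell+1$. Every vertex has a neighbour in the opposite half, and therefore $\operatorname{diam}G_n\le2\ell+2$. ∎

This completes the proof of the main theorem.

## Appendix. The other three theorems of [1]

The abstract of [1] also announces vertex expansion, a semicircle law and asymmetry (Theorems 11, 16 and 19 there). The proofs below are independent of one another, and none is needed for Theorem 1.

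### A. Vertex expansion

Write $\partial S$ for the set of vertices outside $S$ that have a neighbour in $S$.

**Theorem A.** *For each $\eta\in(0,1)$ there is $\alpha>0$ such that, with probability $1-O_\eta(2^{-n})$, every $S\subseteq V$ with $|S|\le\eta2^n$ satisfies $|\partial S|\ge\alpha|S|$.*

We round $S$ to a union of small connected pieces, a device familiar from randomly perturbed graphs [5].

*Proof.* Put $\rho=(1+\eta)/2$. Fix $b=2^d\ge8$ with $2e\rho^{b/4-2}\le1/2$, and set $\alpha=(1-\eta)/(4b)$. Let $n>d$, and let $L=2^n/b$ be the number of $d$-blocks.

Suppose $S$ violates the conclusion. Let $R$ be the union of the $d$-blocks contained in $S$, and let $T$ be the union of those meeting $S\cup\partial S$. Then $R\subseteq S\subseteq T$ and $N_n(R)\subseteq T$.

Blocks are connected, by induction on their dimension, so every $d$-block in $T\setminus R$ meets $\partial S$. Thus $|T\setminus R|\le b|\partial S|\le(1-\eta)|S|/4$, which gives
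$$|T\setminus R|\le|T|/4,\qquad 0<|T|\le\rho2^n.\tag{1}$$

Now fix any unions of $d$-blocks $R\subseteq T$ satisfying (1). Say $T$ has $t$ blocks, and put $\theta=t/L\le\rho$. One half of $V$ contains at least $|T|/2$ vertices of $T$, and hence at least $bt/4$ vertices of $R$. In the other half, $T$ has density at most $\theta$. Therefore
$$\mathbb P(N_n(R)\subseteq T)\le\theta^{bt/4}.$$

For each $t$ there are at most $\binom Lt2^t\le(2e/\theta)^t$ pairs $(R,T)$. The failure probability is thus at most
$$\sum_{1\le t\le\rho L}\big(2e\theta^{b/4-1}\big)^t\le\sum_{1\le t\le \rho L}\Big(\frac t{2L}\Big)^t\le\frac1L\sum_{t\ge1}t2^{-t}=\frac{2b}{2^n}.\qquad∎$$

### B. The semicircle law

**Theorem B.** *Let $A$ be the adjacency matrix of $G_n$. The empirical eigenvalue distribution of $A/\sqrt n$ converges weakly in probability to the semicircle law, with density $\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$.*

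We use the method of moments, organised as in the standard proof of the free central limit theorem. The semicircle law has odd moments zero, and its $2j$-th moment is the number $\mathrm{Cat}_j$ of noncrossing pairings of $2j$ points. Convergence in probability of every moment to these values implies the stated convergence.

*Proof.* Delete the first $m=\lceil n^{1/3}\rceil$ generations. This changes $A/\sqrt n$ by at most $m/\sqrt n=o(1)$ in operator norm, so it moves each ordered eigenvalue by at most that amount. After the deletion, the $r$-th moment is
$$n^{-r/2}\sum_{w\in\{m+1,\dots,n\}^r}f(w),\tag{2}$$
where $f(w)$ is the fraction of vertices fixed by $w$.

Call a word *Catalan* if each of its letters occurs exactly twice and the resulting pairing of positions is noncrossing. The empty word is Catalan. Both this property and $f$ are invariant under cyclic rotation.

A Catalan word acts as the identity, by repeatedly cancelling adjacent equal letters. So Catalan words contribute the deterministic amount $\mathrm{Cat}_{r/2}+o(1)$ to (2) for even $r$, and nothing for odd $r$. The remaining contribution is nonnegative, so it suffices to show that its expectation tends to zero. Put $\varepsilon=2^{1-m}$. Every remaining word falls under one of three cases.

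1. *Some letter $k$ occurs exactly once.* Rotate the word to $uk$. It fixes $x$ exactly when $N_k(x)=x\cdot u$. Conditioning on all other generations gives $\mathbb Ef(w)\le\varepsilon$.

2. *Every letter occurs at least twice, and some letter at least three times.* There are $O_r(n^{(r-1)/2})$ such words, and $f\le1$.

3. *The word is not Catalan, and every letter occurs at most twice.* We show by induction on $k$ that $\mathbb Ef(w)\le(k-m)\varepsilon$ for all such words, of any length, with letters in $\{m+1,\dots,k\}$. For $k=m$ there are none. If $k$ is absent, use the induction hypothesis. If $k$ occurs once, then $f(w)=0$.

   Otherwise rotate the word to $ukvk$. The words $u,v$ are not both Catalan, so after a further rotation we may assume that $u$ is not. A vertex $x$ is fixed exactly when $x\cdot ukv=x\cdot k$. Given lower generations with $x\cdot u\ne x$, and given $x\cdot uk$, this has probability at most $1/(2^{k-1}-1)\le\varepsilon$. Hence $\mathbb Ef(w)\le\mathbb Ef(u)+\varepsilon$, which completes the induction.

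The expected remaining contribution is at most $n^{r/2+1}\varepsilon+O_r(n^{-1/2})=o(1)$. ∎

### C. Asymmetry

**Theorem C.** *The probability that $G_n$ has a nontrivial automorphism is at most $\exp(-\Omega(2^{n/3}))$.*

This improves the bound $O(n^22^{-n/20})$ of [1]. We keep their outline: first recognise the large blocks, then use the last matching.

*Proof.* Let $n$ be large and put $m=\lfloor n/3\rfloor$.

**A deterministic fact.** A nonempty set $S$ inducing minimum degree at least $j$ has $|S|\ge2^j$, and equality forces it to induce a $j$-regular graph.

This is clear for $j=0$. For $j\ge1$, the halves of the smallest block containing $S$ split it into nonempty sets $S_0,S_1$, each of minimum degree at least $j-1$. By induction, each has size at least $2^{j-1}$. If $|S|=2^j$, both have size $2^{j-1}$ and are $(j-1)$-regular. The block's matching must then carry $S_0$ onto $S_1$, and $S$ is $j$-regular.

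**Recognising blocks.** A *facet* of a $k$-block is a subset of size $2^{k-1}$ inducing minimum degree at least $k-1$. By the argument just given, a facet is either a half, or the union of a facet of each half, the two being matched onto each other by $N_k$. By induction, a $k$-block has at most $2k$ facets.

For $k\ge2$, condition on the lower generations. The probability that a given $k$-block has a facet other than its halves is at most
$$4k^2\Big/\binom{2^{k-1}}{2^{k-2}}\le4k^2\,2^{-2^{k-2}}.$$
There are fewer than $2^n$ blocks of dimension above $m$. So, except with probability $\exp(-\Omega(2^{n/3}))$, none of them has such a facet.

On this event, downward induction shows that every automorphism maps $k$-blocks to $k$-blocks for all $k\ge m$. Now $N_k(x)$ is the unique neighbour of $x$ inside its $k$-block and outside its $(k-1)$-block. Hence every automorphism commutes with $N_{m+1},\dots,N_n$.

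**Excluding commuting permutations.** Condition only on $N_1,\dots,N_{n-1}$. Call a nonidentity permutation of $V$ a *candidate* if it commutes with $N_{m+1},\dots,N_{n-1}$.

Each orbit of the group generated by these maps has at least $2^{n-m-1}$ vertices, because each successive generation at least doubles the minimum orbit size. A candidate is determined by its value at one point of each orbit, so there are at most $2^{n2^{m+1}}$ candidates. The points moved by a candidate form a union of orbits, so there are at least $2^{n-m-1}$ of them.

Fix a candidate $\varphi$, and expose edges of $N_n$ in $2^{n-m-4}$ rounds. In each round, choose $x$ with $\varphi(x)\ne x$ such that neither $x$ nor $\varphi(x)$ lies on an exposed edge. This is possible because each earlier round excludes at most eight choices of $x$. Expose the edge at $x$, and then the edge at $\varphi(x)$.

For $N_n(\varphi(x))=\varphi(N_n(x))$ to hold, either the first edge must end at $\varphi(x)$, or the second must be a new edge ending at a prescribed vertex. Each half always has at least $2^{n-2}$ unexposed vertices, so the conditional probability is at most $2\cdot2^{2-n}\le1/2$.

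Thus the probability that some candidate commutes with $N_n$ is at most
$$2^{\,n2^{m+1}-2^{n-m-4}}=\exp(-\Omega(2^{2n/3})).$$
Adding the two failure probabilities proves the theorem. ∎

## References

1. I. Benjamini, Y. Dikstein, R. Gross and M. Zhukovskii, *Randomly twisted hypercubes – between structure and randomness*, arXiv:2211.06988.
2. A. Dudek, X. Pérez-Giménez, P. Prałat, H. Qi, D. West and X. Zhu, *Randomly twisted hypercubes*, European Journal of Combinatorics 70 (2018).
3. L. Aragão, M. Collares, G. Dahia and J. P. Marciano, *The diameter of randomly twisted hypercubes*, arXiv (2023).
4. A. Broder and E. Shamir, *On the second eigenvalue of random regular graphs*, FOCS 1987.
5. M. Krivelevich, D. Reichman and W. Samotij, *Smoothed analysis on connected graphs*, SIAM Journal on Discrete Mathematics 29 (2015).
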